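\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}

\newcommand{\vr}[2]{\mathrm{VR}(#1;#2)}

\begin{document}

\title{Vietoris--Rips complexes of hypercube graphs at scale two: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q_n$ denote $\{0,1\}^n$ with the Hamming metric.
Adamaszek and Adams proved that the Vietoris--Rips complex of $Q_n$ at scale two has the homotopy type of a wedge of 3-spheres, and they counted the spheres.
We give a short proof by a single induction on $n$.
Passing from $Q_n$ to $Q_{n+1}$ attaches one cell for every subset of $Q_n$ that has diameter two but lies in no ball of radius one.
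Each such subset has exactly four points, so each cell has dimension three.
\end{abstract}

\maketitle

\section{Introduction}

Vietoris--Rips complexes are the standard way of turning a finite metric space into a topological space in data analysis~\cite{Carlsson}, yet their homotopy types are known for rather few families of spaces.
Hypercubes have become a test case.
Write $Q_n$ for $\{0,1\}^n$ with the Hamming metric, and $\vr{Q_n}{r}$ for the simplicial complex formed by its subsets of diameter at most $r$.
At scales $0$ and $1$ this complex is a graph.
Scale $2$ was settled by Adamaszek and Adams~\cite{AA} and scale $3$ by Shukla~\cite{Shukla} and Feng~\cite{Feng}, while Adams and Virk~\cite{AV} bounded the Betti numbers from below at every scale.
The purpose of this paper is to give a simpler proof of the result at scale $2$.

\begin{theorem}[Adamaszek--Adams {\cite[Theorem~1]{AA}}]\label{thm:main}
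For every $n\ge 3$,
\[\vr{Q_n}{2}\simeq{\textstyle\bigvee^{c_n}}S^3,\qquad\text{with}\qquad c_n=\sum_{0\le j<i<n}(j+1)(2^{n-2}-2^{i-1}).\]
\end{theorem}

We split $Q_{n+1}$ into two copies of $Q_n$ and add the simplices of the second copy, in order of size, to the complex on the first.
The vertices of the first copy that can be joined to a given simplex of the second span a simplex themselves, by the triangle inequality.
The homotopy type therefore changes only when there is no such vertex.
This happens for the \emph{squares} (2-dimensional subcubes) and the \emph{tetrahedra} (sets of alternate vertices of 3-dimensional subcubes), and for nothing else.
Each of them creates one 3-sphere; see Table~\ref{table:count}.
The resulting recurrence $c_{n+1}=c_n+2^{n-2}\binom{n+1}{3}$ also explains the generating function $1/((1-x)(1-2x)^4)$ recorded in~\cite{AA}.

\begin{table}[htb]
\def\arraystretch{1.2}
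\begin{tabular}{|l|c|c|c|c|c|c|c|}
\hline
$n$ & 2 & 3 & 4 & 5 & 6 & 7 & 8\\
\hline
squares in $Q_n$ & 1 & 6 & 24 & 80 & 240 & 672 & 1792\\
\hline
tetrahedra in $Q_n$ & 0 & 2 & 16 & 80 & 320 & 1120 & 3584\\
\hline
$c_{n+1}$ & 1 & 9 & 49 & 209 & 769 & 2561 & 7937\\
\hline
\end{tabular}
\medskip
\caption{The last row is the running total of the two rows above it.}
\label{table:count}
\end{table}

The proof in~\cite{AA} inserts the vertices one at a time and finds the homotopy type of every link that arises.
This takes a second induction inside each link, an adaptation of Barmak's star cluster argument for Kneser graphs~\cite{Barmak}, and a summation over binary expansions.
Feng and Nukala~\cite{FN} reprove and extend the theorem with the vertices ordered by weight, after an analysis of the layers of constant weight.
Two other approaches compute the homology.
Appending a parity bit identifies $\vr{Q_n}{2}$ with the clique complex of the half cube graph in dimension $n+1$, whose homology Green~\cite{Green} had found using the face structure of the half cube polytope and discrete Morse theory.
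Galetto, Monta\~no, and Wellner~\cite{GMW} obtain the homology in characteristic zero, together with its symmetries, from a spectral sequence.
The proof below involves no auxiliary homotopy type other than a cone and the boundary of a 3-simplex.

Both of its ingredients have precedents.
Lemma~\ref{lem:centerless} is a form of the known classification of the maximal simplices of $\vr{Q_n}{2}$; see~\cite[Proposition~2.2.6]{Green} and~\cite[Lemma~3.1]{Shukla}.
The closest earlier argument is that of Feng and Nukala, who split a layer of constant weight along one coordinate~\cite[Section~4]{FN}.
The steps in our proof of Theorem~\ref{thm:step} that preserve the homotopy type amount to a case of their lemma on star clusters of subcomplexes~\cite[Section~3]{FN}, which extends a lemma of Barmak.
Our contribution is the observation that when the whole cube is split in this way, nothing but 3-cells remains, so that links and layers need not be studied at all.
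We prove both ingredients directly, and rely only on textbook topology.

Section~\ref{sec:notation} fixes notation, Section~\ref{sec:results} contains the proof, and Section~\ref{sec:conclusion} comments on larger scales.

\section{Notation and preliminary results}\label{sec:notation}

\subsection*{Simplicial complexes}

All complexes are finite, and we do not distinguish between a complex and its realization.
For a finite metric space $X$, the simplices of the \emph{Vietoris--Rips complex} $\vr{X}{r}$ are the subsets of $X$ of diameter at most $r$.
The symbol $\bigvee^cS^3$ stands for a wedge of $c$ three-dimensional spheres, which is a point if $c=0$.

\subsection*{Attaching a simplex}

Suppose that a complex is the union of a subcomplex $K$ and a full simplex $\Delta$.
We need two standard facts.
\begin{itemize}
\item[(A)] If $K\cap\Delta$ is contractible, then $K\cup\Delta\simeq K$.
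\item[(B)] If $\Delta$ is a 3-simplex, $K\cap\Delta=\partial\Delta$, and $K\simeq\bigvee^cS^3$, then $K\cup\Delta\simeq\bigvee^{c+1}S^3$.
\end{itemize}
In (A), the inclusion $K\cap\Delta\hookrightarrow\Delta$ is a homotopy equivalence, so $\Delta$ deformation retracts onto $K\cap\Delta$~\cite[Corollary~0.20]{Hatcher}.
In (B), the attaching map is null-homotopic because $\pi_2(K)=0$, and homotopic attaching maps give homotopy equivalent spaces~\cite[Proposition~0.18]{Hatcher}.

\subsection*{Hypercube graphs}

Points of $Q_n$ are written as binary strings, and $d(x,y)$ counts the positions where $x$ and $y$ disagree.
Juxtaposition means concatenation.
For $A\subseteq Q_n$ we put $0A=\{0x \mid x\in A\}$ and $1A=\{1x \mid x\in A\}$, so that $Q_{n+1}=0Q_n\cup 1Q_n$.

A \emph{$k$-subcube} of $Q_n$ is obtained by fixing all but $k$ coordinates; there are $2^{n-k}\binom nk$ of them.
A \emph{square} is a 2-subcube.
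A \emph{tetrahedron} is the set of the four points of even weight, or of the four points of odd weight, in a 3-subcube.
The isometries of $Q_n$ that permute and flip coordinates act transitively on the squares, and also on the tetrahedra.

\section{Results}\label{sec:results}

The proof is organized around one definition.

\begin{definition}
Let $\tau\subseteq Q_n$ be a nonempty set of diameter at most $2$.
Its set of \emph{centers} is
\[C(\tau)=\{x\in Q_n \mid d(x,y)\le 1\text{ for all }y\in\tau\}.\]
We call $\tau$ \emph{centerless} if $C(\tau)=\emptyset$.
\end{definition}

\begin{lemma}\label{lem:centerless}
The centerless subsets of $Q_n$ are the squares and the tetrahedra.
In particular, each has four points, and their number is $2^{n-2}\binom{n+1}{3}$.
\end{lemma}

\begin{proof}
In a set of diameter at most $1$ every point is a center, so let $\tau$ have diameter $2$.
After permuting and flipping coordinates, $\tau$ contains $01u$ and $10u$ for some $u\in Q_{n-2}$.
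Hence only $00u$ and $11u$ can be centers of $\tau$.
Any further point of $\tau$ is within distance $2$ of both $01u$ and $10u$, so it has the form $00v$ or $11v$ with $d(u,v)\le1$.
It follows that $00u$ is a center exactly when no point of $\tau$ begins with $11$, and that $11u$ is a center exactly when no point of $\tau$ begins with $00$.

Thus $\tau$ is centerless if and only if it contains both a point $00v$ and a point $11w$.
Every such pair has $v=w$, because $d(00v,11w)=2+d(v,w)$.
So $\tau$ is centerless if and only if
\[\tau=\{01u,\ 10u,\ 00v,\ 11v\}\qquad\text{for some $v$ with }d(u,v)\le 1.\]
This set is a square if $u=v$ and a tetrahedron otherwise, and by symmetry all squares and tetrahedra are centerless.
Their number is $2^{n-2}\binom n2+2\cdot 2^{n-3}\binom n3=2^{n-2}\binom{n+1}3$.
\end{proof}

Next comes the inductive step.
Theorem~\ref{thm:main} needs only the case $A=Q_n$, but the general case has the same proof.

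\begin{theorem}\label{thm:step}
Suppose that $\vr{Q_n}{2}\simeq\bigvee^cS^3$.
If $A\subseteq Q_n$ contains exactly $s$ of the centerless subsets of $Q_n$, then
\[\vr{0Q_n\cup 1A}{2}\simeq{\textstyle\bigvee^{c+s}}S^3.\]
\end{theorem}

\begin{proof}
Put $K=\vr{0Q_n\cup 1A}{2}$ and $K_0=\vr{0Q_n}{2}\simeq\bigvee^cS^3$.
Let $\beta\subseteq Q_n$ and $\emptyset\ne\tau\subseteq A$.
Since $d(0x,1y)=1+d(x,y)$, we have
\begin{equation}\label{eq:simplices}
0\beta\cup1\tau\in K\quad\Longleftrightarrow\quad\tau\in\vr{A}{2}\ \text{ and }\ \beta\subseteq C(\tau).
\end{equation}
No condition on the diameter of $\beta$ is needed on the right: two centers of $\tau$ are within distance $1$ of a common point, and hence within distance $2$ of each other.

List the nonempty simplices of $\vr{A}{2}$ as $\tau_1,\ldots,\tau_N$, in order of nondecreasing size.
Let $\Delta_k$ be the full simplex on $0C(\tau_k)\cup1\tau_k$, and let $K_k=K_{k-1}\cup\Delta_k$.
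By~\eqref{eq:simplices} we have $K_N=K$.
We claim that
\begin{equation}\label{eq:intersection}
K_{k-1}\cap\Delta_k=\{\sigma\in\Delta_k \mid 1\tau_k\not\subseteq\sigma\}.
\end{equation}
Indeed, our choice of order ensures that no simplex of $K_{k-1}$ contains $1\tau_k$.
Conversely, a face of $\Delta_k$ that does not contain $1\tau_k$ either lies in $K_0$, or equals $0\beta\cup1\tau_j$ with $\tau_j\subsetneq\tau_k$.
In the second case $j<k$ and $\beta\subseteq C(\tau_k)\subseteq C(\tau_j)$, so the face lies in $\Delta_j\subseteq K_{k-1}$.

If $\tau_k$ has a center $x$, then the complex~\eqref{eq:intersection} is a cone with apex $0x$, and $K_k\simeq K_{k-1}$ by~(A).
If $\tau_k$ is centerless, then $\Delta_k$ has vertex set $1\tau_k$.
It is a 3-simplex by Lemma~\ref{lem:centerless}, and~\eqref{eq:intersection} is its boundary, so by~(B) the wedge gains one 3-sphere.
The latter case occurs $s$ times on the way from $K_0$ to $K_N$.
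\end{proof}

All that is left is to compare the count with the formula for $c_n$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove the statement for all $n\ge2$ by induction.
The complex $\vr{Q_2}{2}$ is a simplex, and the formula gives $c_2=0$.
In the sum defining $c_{n+1}$ the terms with $i=n$ vanish, so
\[c_{n+1}-c_n=2^{n-2}\sum_{0\le j<i<n}(j+1)=2^{n-2}\sum_{i=1}^{n-1}\binom{i+1}{2}=2^{n-2}\binom{n+1}{3}.\]
By Lemma~\ref{lem:centerless}, this is the number of centerless subsets of $Q_n$.
Theorem~\ref{thm:step} with $A=Q_n$ therefore carries the statement from $n$ to $n+1$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:step} also recovers the more general result in~\cite[Section~3]{AA}, which concerns the set $V_m$ of binary expansions of $0,\ldots,m-1$.
Write $m=2^{i_1}+\cdots+2^{i_l}$ with $n=i_1>\cdots>i_l\ge 0$.
Both $V_m$ and $V_{m+1}$ have the form $0Q_n\cup1A$, so at scale $2$ both give wedges of 3-spheres.
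The additional spheres for $V_{m+1}$ correspond to the centerless subsets of $Q_n$ whose largest element is $y=m-2^n$.
A square through $y$ is determined by two positions, and $y$ is its largest element exactly when $y$ has a one in both.
A tetrahedron through $y$ is determined by three positions, and $y$ is its largest element exactly when $y$ has a one in the two most significant of them.
The number of additional spheres is therefore
\[\binom{l-1}{2}+\sum_{t=3}^l(t-2)\,i_t,\]
which is the quantity called $\alpha(m)$ in~\cite{AA}.
\end{remark}

\section{Conclusion and open questions}\label{sec:conclusion}

The filtration in the proof of Theorem~\ref{thm:step} makes sense at any integer scale $r\ge1$.
The set of centers is then replaced by the set $C_r(\tau)$ of points within distance $r-1$ of every point of $\tau$, and the simplex on the centers is replaced by $\vr{C_r(\tau)}{r}$.
The triangle inequality bounds the diameter of $C_r(\tau)$ by $2r-2$, which is at most $r$ only when $r\le2$.
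At larger scales these complexes need not be simplices, and they have to be examined.

\begin{question}
For which simplices $\tau$ of $\vr{Q_n}{r}$ is $\vr{C_r(\tau)}{r}$ contractible?
\end{question}

\begin{question}
Feng~\cite{Feng} proved that for $n\ge5$ the complex $\vr{Q_n}{3}$ is homotopy equivalent to a wedge of spheres of dimensions $4$ and $7$.
Does the filtration above lead to a short proof of this theorem as well?
\end{question}

\end{document}
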